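\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\be}{{\mathfrak b}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\te}{{\mathfrak t}}
\newcommand{\ut}{{\mathfrak u}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\ap}{\alpha}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\curle}{\preccurlyeq}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hot}{{\mathsf{ht}}}
\newcommand{\jdod}{{\mathcal J}_-(\Delta(1))}
\newcommand{\Ic}{I^{\boldsymbol c}}
\newcommand{\wmin}{w_{I,{\rm min}}}
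\newcommand{\wmax}{w_{I,{\rm max}}}

\begin{document}

\title[Lower ideals in graded root systems]
{Lower ideals in graded root systems, walls of chambers, and B\'ezout's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{sec:intro}

\noindent
The roots of degree one in a $\BZ$-graded root system form a poset, and Panyushev~\cite{pan}
describes the lower ideals of this poset by means of the Weyl group. The purpose of this article is to
derive his whole description from one short lemma on sums of roots. We also give a direct proof of his
product formula for the number of lower ideals.

Let $\Delta$ be a reduced irreducible crystallographic root system in a Euclidean space $V$, with
positive roots $\Delta^+$, simple roots $\Pi$, and Weyl group $W$. A \emph{compatible $\BZ$-grading}
is given by a linear form $\deg\colon V\to\BR$ that takes nonnegative integer values on $\Pi$. We write
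$\Delta(i)$ for the set of roots of degree $i$, and use $\Delta({\ge}i)$ and $\Delta({\le}i)$ likewise.
Put $\Delta(0)^+=\Delta(0)\cap\Delta^+$, and let $W(0)$ be the Weyl group of $\Delta(0)$. Each coset
$wW(0)$ contains exactly one element of
\[
   W^0=\{w\in W\mid w(\Delta(0)^+)\subset\Delta^+\}.
\]
An element $w\in W$ is determined by its inversion set
$N(w)=\{\gamma\in\Delta^+\mid w(\gamma)\in-\Delta^+\}$. Its length is $\#N(w)$, and the weak Bruhat
order ``$\leq$'' is the inclusion of inversion sets.

The root order ``$\curle$'' makes $\Delta(1)$ a poset. Let $\jdod$ denote its set of lower ideals.
For $I\subset\Delta(1)$, put
\[
  \Ic=\Delta(1)\setminus I,\qquad I^1=I,\qquad I^k=(I+I^{k-1})\cap\Delta,\qquad
  \langle I\rangle=\textstyle\bigcup_{k\ge1}I^k .
\]
The main theorem of \cite{pan} concerns the map
\[
   \tau\colon W^0\to\jdod,\qquad \tau(w)=N(w)\cap\Delta(1).
\]
It says that $\tau$ is onto, and that $\tau^{-1}(I)$ is an interval in the weak Bruhat order whose
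endpoints $\wmin$ and $\wmax$ have the inversion sets $\langle I\rangle$ and
$\Delta({\ge}1)\setminus\langle\Ic\rangle$. Furthermore,

\textbullet\quad the two endpoints are singled out in the fibre by the conditions
$w^{-1}(\Pi)\subset\Delta({\ge}{-}1)$ and $w^{-1}(\Pi)\subset\Delta({\le}1)$, respectively;

\textbullet\quad the maximal elements of $I$ are the roots in $\Delta(1)$ that $\wmin$ sends to $-\Pi$,
and the minimal elements of $\Ic$ are those that $\wmax$ sends to $\Pi$.

\noindent
These are Theorems 3.3, 3.4, 3.6--3.8, 4.1, and 4.2 of \cite{pan}. We prove them together as
Theorem~\ref{thm:main}.

Parts of this theorem are older. The surjectivity of $\tau$ and the description of its fibres were
conjectured by Ram \cite[(1.3), (1.11)]{ram} in the language of generalised standard tableaux, and his
conjectures were settled by Losonczy~\cite{los}. Sommers and Tymoczko \cite[Sect.\,6]{st} obtain the
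surjectivity and the characterisation of the lower endpoint in a wider setting, where any lower ideal of
$\Delta^+$ is allowed in place of $\Delta(0)^+\cup\Delta(1)$; see also \cite[Lemma\,2.10]{hp}.

In both \cite{pan} and \cite{st}, one builds a subset of $\Delta^+$, shows by induction that it is
\emph{bi-convex} (it and its complement are closed under addition), and then appeals to Kostant's theorem
\cite[Prop.\,5.10]{ko61} that such a subset is an inversion set. We argue in the opposite direction and
need neither step. If $w$ is a longest element of its fibre, then for a trivial reason all roots in
$w^{-1}(\Pi)$ have degree at most one. From this alone, Lemma~\ref{lem:key} yields both the inversion set
of $w$ and the walls of degree one of its chamber. Crossing these walls leads to the next fibres, so
surjectivity comes last and costs nothing more.

In Section~\ref{sec:count}, we prove that
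\begin{equation}\label{eq:product}
   \#\jdod=\prod_{\gamma\in\Delta(1)}\frac{\hot(\gamma)+1}{\hot(\gamma)},
\end{equation}
where $\hot$ is the height. In \cite[Theorem\,5.4]{pan}, this is deduced, via theorems of Terao and
Zaslavsky, from the conjectural freeness of a hyperplane arrangement. That freeness is a theorem of Abe,
Barakat, Cuntz, Hoge, and Terao~\cite{abcht}. A $t$-analogue of \eqref{eq:product} was proved by Dong and
Weng \cite{dw} using the classification, and it also follows from \cite[Cor.\,1.3]{ahmms}, which again
rests on freeness; cf.~\cite{hor}. Our proof of \eqref{eq:product} is case-free and uses no arrangements.
It applies B\'ezout's theorem to one explicit quadratic map, and is modelled on the approach of Akyildiz
and Carrell \cite{ac} to the Kostant--Macdonald identity.

Thus, the statements below are known, and our contribution lies in the proofs. We compare them with the
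earlier ones in Section~\ref{sec:versus}.

\section{Gradings and positive systems}
\label{sec:general}

\noindent
We use only the following elementary facts about roots, see \cite[Ch.\,VI, \S\,1]{bour}. If
$\mu,\nu\in\Delta$ and $(\mu,\nu)<0$, then $\mu+\nu\in\Delta\cup\{0\}$. If $P$ is a positive system, then
a nonempty sum of elements of $P$ is nonzero, and it lies in $P$ whenever it is a root. For $w\in W$, the
set $P_w=w^{-1}(\Delta^+)$ is a positive system with simple roots $\Pi_w=w^{-1}(\Pi)$, and
$N(w)=\Delta^+\setminus P_w$. Finally, crossing a wall changes the sign of one root:
\begin{equation}\label{eq:wall}
   P_{ws_\beta}=(P_w\setminus\{\beta\})\cup\{-\beta\}\qquad\text{for }\ \beta\in\Pi_w ,
\end{equation}
where $s_\beta$ is the reflection in $\beta$.

The covering relations of $(\Delta^+,\curle)$ consist in adding a simple root, which never lowers the
degree. Hence the order on $\Delta(1)$ is generated by the relations $\gamma\prec\gamma+\delta$ with
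$\delta\in\Delta(0)^+$. For $I\in\jdod$, the sets of maximal elements of $I$ and of minimal elements of
$\Ic$ are therefore
\begin{equation}\label{eq:extreme}
   \max(I)=I\setminus\bigl(I-\Delta(0)^+\bigr),\qquad
   \min(\Ic)=\Ic\setminus\bigl(\Ic+\Delta(0)^+\bigr).
\end{equation}
(Here $A\pm B=\{a\pm b\mid a\in A,\ b\in B\}$.) If $w\in W^0$, then $P_w\cap\Delta(0)=\Delta(0)^+$. So
$P_w\cap\Delta(1)$ is an upper ideal of $\Delta(1)$, and its complement $\tau(w)$ is indeed a lower ideal.

In the next lemma, $P$ is not assumed to be compatible with the grading.

\begin{lm}\label{lem:key}
Let $P$ be a positive system whose simple roots have degree $\le1$. If $\gamma\in P$ has positive degree
and is not simple in $P$, then $\gamma=\mu+\nu$ with $\mu,\nu\in P$ and $\deg\mu=1$.
\end{lm}
\begin{proof}
By the hypotheses, $\gamma$ is a sum of $m\ge2$ elements of $P$ of degree $\le1$. Take such a sum with
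$m$ least. Let $x$ be the sum of the terms of degree $1$, and $y$ the sum of the terms of degree $\le0$.
Then $x\ne0$, because $\deg\gamma>0$. If $m=2$, we are done. If $m>2$, then $(x,y)\ge0$, since a term of
$x$ and a term of $y$ with negative inner product could be merged into one element of $P$ of degree
$\le1$. Hence
\[
   (\gamma,x)=(x,x)+(y,x)>0,
\]
and $(\gamma,\mu)>0$ for some term $\mu$ of $x$. Then $\gamma-\mu\in\Delta\cup\{0\}$. Being the sum of the
other terms, it lies in $P$.
\end{proof}

\begin{cl}\label{cor:key}
Let $P$ be as in Lemma~\ref{lem:key}, and put $P(k)=P\cap\Delta(k)$. Then

{\sf\bfseries (i)} \ $P\cap\Delta({\ge}1)=\langle P(1)\rangle$;

{\sf\bfseries (ii)} \ the set of simple roots of $P$ of degree $1$ is $P(1)\setminus\bigl(P(1)+P(0)\bigr)$.
\end{cl}
\begin{proof}
For $k\ge1$, the lemma says that the non-simple roots in $P(k)$ form the set
$(P(1)+P(k-1))\cap\Delta$. For $k=1$, this is (ii). For $k\ge2$, no root in $P(k)$ is simple, so that
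$P(k)=P(1)^k$ by induction.
\end{proof}

\section{The fibres of $\tau$ and their extreme elements}
\label{sec:fibres}

\noindent
We first apply Corollary~\ref{cor:key} to the positive systems $-P_w$ and $P_w$.

\begin{prop}\label{prop:ends}
Let $w\in W^0$ and $I=\tau(w)$.

{\sf\bfseries (a)} \ If\/ $\Pi_w\subset\Delta({\ge}{-}1)$, then $N(w)=\langle I\rangle$ and
$\max(I)=\Delta(1)\cap(-\Pi_w)$.

{\sf\bfseries (b)} \ If\/ $\Pi_w\subset\Delta({\le}1)$, then
$N(w)=\Delta({\ge}1)\setminus\langle\Ic\rangle$ and $\min(\Ic)=\Delta(1)\cap\Pi_w$.
\end{prop}
\begin{proof}
In (a), take $P=-P_w$. Then $P(0)=-\Delta(0)^+$, $P(1)=I$, and $P\cap\Delta({\ge}1)=N(w)$.
In (b), take $P=P_w$. Then $P(0)=\Delta(0)^+$, $P(1)=\Ic$, and
$P\cap\Delta({\ge}1)=\Delta({\ge}1)\setminus N(w)$. Now use Corollary~\ref{cor:key} and
Eq.~\eqref{eq:extreme}.
\end{proof}

\begin{thm}\label{thm:main}
For every $I\in\jdod$, the fibre $\tau^{-1}(I)$ is nonempty. It has a unique shortest element $\wmin$ and
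a unique longest element $\wmax$, and

{\sf\bfseries (i)} \ $N(\wmin)=\langle I\rangle$ and
$N(\wmax)=\Delta({\ge}1)\setminus\langle\Ic\rangle$; in particular, these two sets are bi-convex;

{\sf\bfseries (ii)} \ $\tau^{-1}(I)=\{w\in W^0\mid \wmin\leq w\leq\wmax\}$;

{\sf\bfseries (iii)} \ an element $w\in\tau^{-1}(I)$ equals $\wmin$ if and only if
$w^{-1}(\Pi)\subset\Delta({\ge}{-}1)$, and it equals $\wmax$ if and only if
$w^{-1}(\Pi)\subset\Delta({\le}1)$;

{\sf\bfseries (iv)} \ a root $\gamma\in\Delta(1)$ lies in $\max(I)$ if and only if
$\wmin(\gamma)\in-\Pi$, and it lies in $\min(\Ic)$ if and only if $\wmax(\gamma)\in\Pi$.
\end{thm}
\begin{proof}
1) \ Suppose first that $\tau^{-1}(I)\ne\varnothing$. If $w\in\tau^{-1}(I)$ and $\beta\in\Pi_w$ has
$|\deg\beta|\ge2$, then, by \eqref{eq:wall}, $ws_\beta$ lies in the same fibre. It is shorter than $w$ if
$\deg\beta\le-2$ and longer if $\deg\beta\ge2$. Thus, any shortest element of the fibre satisfies the
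hypothesis of Proposition~\ref{prop:ends}(a), and any longest element satisfies that of
Proposition~\ref{prop:ends}(b). Each of these hypotheses determines $N(w)$, and hence $w$. This gives the
uniqueness, as well as (i), (iii), and (iv).

For any $w\in\tau^{-1}(I)$, we have $I\subset-P_w$ and $\Ic\subset P_w$. Hence
$\langle I\rangle\subset-P_w$ and $\langle\Ic\rangle\subset P_w$, that is,
\[
   \langle I\rangle\subset N(w)\subset\Delta({\ge}1)\setminus\langle\Ic\rangle .
\]
Conversely, these inclusions force $N(w)\cap\Delta(1)=I$. This proves (ii).

2) \ We show that $\tau^{-1}(I)\ne\varnothing$ by induction on $\#I$, starting from
$\tau(1)=\varnothing$. Take $\gamma\in\max(I)$. Then $I'=I\setminus\{\gamma\}$ is a lower ideal, and
$\gamma$ is minimal in $\Delta(1)\setminus I'$. By induction and part 1), the element
$w=w_{I',{\rm max}}$ exists and $\gamma\in\Pi_w$. By \eqref{eq:wall}, $N(ws_\gamma)=N(w)\cup\{\gamma\}$.
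So $ws_\gamma\in W^0$ and $\tau(ws_\gamma)=I$.
\end{proof}

The geometric form of the theorem \cite[Theorem\,5.1]{pan} follows at once. Let $\mathcal C^o$ and
$\mathcal C(0)^o$ be the open dominant chambers in $V$ for $\Delta^+$ and $\Delta(0)^+$.

\begin{cl}\label{cor:regions}
The hyperplanes $\gamma^\perp$, $\gamma\in\Delta(1)$, cut $\mathcal C(0)^o$ into regions indexed by
$\jdod$. Among the chambers in the region of $I$, $\wmin^{-1}(\mathcal C^o)$ is the unique one nearest to
$\mathcal C^o$, and $\wmax^{-1}(\mathcal C^o)$ is the unique farthest one.
\end{cl}
\begin{proof}
The chambers in $\mathcal C(0)^o$ are the $w^{-1}(\mathcal C^o)$ with $w\in W^0$. The root hyperplanes
separating $w^{-1}(\mathcal C^o)$ from $\mathcal C^o$ correspond to the elements of $N(w)$. So the regions
correspond to the fibres of $\tau$, and the distance from $\mathcal C^o$ is the length.
\end{proof}

\section{A quadratic map and the number of lower ideals}
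\label{sec:count}

\noindent
Let $\g=\ut^-\oplus\te\oplus\ut$ be the complex simple Lie algebra with root system $\Delta$ and root
spaces $\g_\gamma$, and put $\be=\te\oplus\ut$. Let $G$ be the adjoint group, and $U,U^-$ the unipotent
subgroups with Lie algebras $\ut,\ut^-$. Choose nonzero $e_\gamma\in\g_\gamma$ and put
$e=\sum_{\ap\in\Pi}e_\ap$. Define $\varrho\in\te$ by $\gamma(\varrho)=\hot(\gamma)$ for all
$\gamma\in\Delta$, so that $[\varrho,e]=e$. Recall that $U{\cdot}x=x+\ut$ for any regular $x\in\te$. We
need three classical results, none of which involves ideals or gradings.

\begin{itemize}
\item[(K1)] The centraliser of $e$ in $\g$ lies in $\ut$. If $\sum_{\ap\in\Pi}c_\ap e_\ap$ is
$G$-conjugate to $e$, then all $c_\ap$ are nonzero \cite[\S\,5]{ko59}.
\item[(K2)] Any two $G$-conjugate elements of $e+\te+\ut^-$ are $U^-$-conjugate. This is part of
Kostant's slice theorem \cite[Theorem\,1.2]{ko78}.
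\item[(K3)] $\#W=\prod_{\gamma\in\Delta^+}(\hot(\gamma)+1)/\hot(\gamma)$. This is the
Kostant--Macdonald identity \cite{macd}, which holds for reducible root systems as well.
\end{itemize}

We also use the well-known weighted form of B\'ezout's theorem.

\begin{lm}\label{lem:bezout}
Give the variables $z_1,\dots,z_m$ positive integer weights $a_1,\dots,a_m$. For $1\le i\le m$, let the
polynomial $F_i$ be the sum of a weighted homogeneous polynomial $\Phi_i$ of weight $b_i>0$ and of terms
of lower weight. If $0$ is the only common zero of the $\Phi_i$, then the $F_i$ have exactly
$\prod_i b_i/a_i$ common zeros in $\BC^m$, counted with multiplicities.
\end{lm}
\begin{proof}
The number in question is $\dim\BC[z]/(F_1,\dots,F_m)$. The substitution $z_i=y_i^{a_i}$ multiplies this
dimension by $\prod_i a_i$, because $\BC[y]$ is a free $\BC[z]$-module of that rank. It produces equations
of degrees $b_i$ with no solutions at infinity. These have $\prod_i b_i$ solutions by B\'ezout's theorem.
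\end{proof}

For $z=\sum_{\gamma\in\Delta^+}z_\gamma e_{-\gamma}\in\ut^-$, let $\xi(z)$ be the $\te$-component of
$[e,z]\in\te\oplus\ut^-$. Define two maps from $\ut^-$ to itself by
\[
   \Phi(z)=[e+\xi(z),z]-\xi(z),\qquad F(z)=\Phi(z)+[\varrho,z]-z .
\]
For a lower ideal $J$ of $(\Delta^+,\curle)$, put $\ut^-_J=\bigoplus_{\gamma\in J}\g_{-\gamma}$. Then
$[e_\ap,\ut^-_J]\subset\te\oplus\ut^-_J$ for all $\ap\in\Pi$. Consequently, $\Phi$ and $F$ map $\ut^-_J$
to itself, and $\be\oplus\ut^-_J$ is $U$-stable. We count the zeros of $F$ in $\ut^-_J$ in two ways.

\begin{lm}\label{lem:degree}
The map $F\colon\ut^-_J\to\ut^-_J$ has $\prod_{\gamma\in J}(\hot(\gamma)+1)/\hot(\gamma)$ zeros, counted
with multiplicities.
\end{lm}
\begin{proof}
Give $z_\gamma$ the weight $\hot(\gamma)$. Then $\xi(z)$ has weight $1$. The $\gamma$-coordinate
$\Phi_\gamma$ of $\Phi$ is a linear combination of $\gamma(\xi(z))z_\gamma$ and the $z_{\gamma+\ap}$ with
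$\ap\in\Pi$, so it is homogeneous of weight $\hot(\gamma)+1$. Moreover,
$F_\gamma=\Phi_\gamma-(\hot(\gamma)+1)z_\gamma$. By Lemma~\ref{lem:bezout}, it remains to show that
$\Phi(z)=0$ implies $z=0$.

Suppose that $[e+\xi,z]=\xi$, where $\xi=\xi(z)$. In a suitable basis of $\g$, the operator
$A=\ad(e+\xi)$ is triangular with diagonal part $\ad\xi$. Hence
\[
   \tr\bigl((\ad\xi)^{k+1}\bigr)=\tr(A^k\ad\xi)=\tr(A^k[A,\ad z])=0\qquad\text{for all }k\ge0 .
\]
Thus the semisimple element $\xi$ is nilpotent, i.e., $\xi=0$. Then $[e,z]=0$, and $z=0$ by (K1).
\end{proof}

\begin{lm}\label{lem:zeros}
The map $F\colon\ut^-\to\ut^-$ has distinct zeros $z^w$, $w\in W$, such that, for any lower ideal $J$ of
$\Delta^+$, we have $z^w\in\ut^-_J$ if and only if\/ $\Pi_w\subset\Delta^+\cup(-J)$.
\end{lm}
\begin{proof}
Put $x=w^{-1}(\varrho)$. Both $e+x$ and $e+\varrho$ are $G$-conjugate to $\varrho$. By (K2), there is
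$v\in U^-$ with $v{\cdot}(e+\varrho)=e+x$. Set
\[
   z^w=\varrho-v{\cdot}\varrho\in\ut^-,\qquad y=v{\cdot}e=e+x-\varrho+z^w .
\]
Applying $v$ to $[e+\varrho,e]=e$, we get $[e+x,y]=y$, that is,
\[
   [e+x,z^w]=x-\varrho+z^w .
\]
The $\te$-component of this equality is $\xi(z^w)=x-\varrho$. Hence the $z^w$ are distinct, and the
equality itself says that $F(z^w)=0$.

Next, write $e+x=u{\cdot}x$ with $u\in U$, and put $y'=u^{-1}{\cdot}y$. Then $[x,y']=y'$. Since
$\beta(x)=\hot(w(\beta))$ for $\beta\in\Delta$, this means that $y'=\sum_{\beta\in\Pi_w}c_\beta e_\beta$.
As $y'$ is conjugate to $e$, all $c_\beta$ are nonzero, by (K1) transported to the base $\Pi_w$.
Therefore
\[
  z^w\in\ut^-_J\iff y\in\be\oplus\ut^-_J\iff y'\in\be\oplus\ut^-_J\iff\Pi_w\subset\Delta^+\cup(-J).
  \qedhere
\]
\end{proof}

\begin{thm}\label{thm:count}
For any lower ideal $J$ of $\Delta^+$, we have
\begin{equation}\label{eq:general}
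   \#\{w\in W\mid\Pi_w\subset\Delta^+\cup(-J)\}=\prod_{\gamma\in J}\frac{\hot(\gamma)+1}{\hot(\gamma)} .
\end{equation}
Consequently, Eq.~\eqref{eq:product} holds for any compatible $\BZ$-grading.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:degree} for $J=\Delta^+$ and by (K3), $F$ has $\#W$ zeros in $\ut^-$, counted with
multiplicities. So the $z^w$ are all the zeros, and each has multiplicity one, i.e., the differential of
$F$ at $z^w$ is injective. If $z^w\in\ut^-_J$, then the differential of $F\colon\ut^-_J\to\ut^-_J$ at
$z^w$ is injective, too. Thus, all zeros of the latter map have multiplicity one, and \eqref{eq:general}
follows from Lemmas~\ref{lem:degree} and~\ref{lem:zeros}.

Now take $J=\Delta(0)^+\cup\Delta(1)$, so that $\Delta^+\cup(-J)=\Delta({\ge}{-}1)$. Since $W(0)$
preserves degrees, the set counted in \eqref{eq:general} is a union of cosets $wW(0)$. By
Theorem~\ref{thm:main}(iii), their representatives in $W^0$ are precisely the $\wmin$, $I\in\jdod$. So
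the left-hand side of \eqref{eq:general} equals $\#W(0)\cdot\#\jdod$. The simple roots of $\Delta(0)^+$
lie in $\Pi$, and hence, by (K3), the factors with $\gamma\in\Delta(0)^+$ on the right-hand side multiply
to $\#W(0)$. Cancelling them gives \eqref{eq:product}.
\end{proof}

\begin{ex}
Let $\g=\mathfrak{sl}_2$, with the standard basis $e,h,f$. Then $\varrho=h/2$, $\xi(\zeta f)=\zeta h$, and
$F(\zeta f)=-2\zeta(\zeta+1)f$. The zeros $0$ and $-f$ correspond to the identity and the reflection, and
only the first of them lies in $\ut^-_\varnothing=0$.
\end{ex}

\section{Walls versus bi-convex sets}
\label{sec:versus}

\noindent
We conclude by recording which steps of the earlier proofs have disappeared and which ideas are borrowed.

{\it\bfseries 1)} \ In \cite{pan}, the closedness of $\langle I\rangle$, the ideal property of the $I^k$,
and the closedness of $\Delta^+\setminus\langle I\rangle$ take three inductions and a lemma on triples of
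roots, after which Kostant's theorem supplies $\wmin$. Part (iii) of Theorem~\ref{thm:main} then needs a
factorisation in the weak order, and part (iv) needs a further descent with a case analysis. The arguments
are then adapted to $\wmax$. Here Lemma~\ref{lem:key} replaces all of this and serves both endpoints.

{\it\bfseries 2)} \ In \cite[Sect.\,6]{st}, a partial inversion set is extended one root at a time, using
a lemma on triples of roots, until Kostant's theorem applies. A second induction gives the least element,
and a factorisation in the weak order characterises it. That argument covers all lower ideals of
$\Delta^+$, but it does not address part (iv). In our proof, part (iv) is what makes the surjectivity
immediate. (We have not seen the text of \cite{los}, and cite it for priority only.)

{\it\bfseries 3)} \ Splitting off a term that makes an acute angle with the whole sum is a classical
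device, cf.\ \cite[Ch.\,VI, \S\,1, Prop.\,19]{bour}. The additional point in Lemma~\ref{lem:key} is that,
in a shortest sum, such a term can be found in degree one.

{\it\bfseries 4)} \ The left-hand side of \eqref{eq:general} counts the cells of a regular nilpotent
Hessenberg variety. The equality is the value at $1$ of a polynomial identity that was conjectured in
\cite{st}, announced in geometric form by Peterson (see \cite{bc}), and proved in \cite{ahmms} by means of
free arrangements. The idea of reading the product over $\Delta^+$ as the degree of a weighted homogeneous
system on the open cell of the flag variety is due to Akyildiz and Carrell~\cite{ac}, and the deformation
of $e$ to $e+\varrho$ is used by Brion and Carrell~\cite{bc}. What we add is the map $F$, which preserves
all the linear subspaces $\ut^-_J$ at once. This replaces the freeness theorem, Terao's factorisation
theorem, and Zaslavsky's theorem by (K1), (K2), and B\'ezout's theorem. We do not reprove the freeness
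itself, nor the $t$-analogue of \eqref{eq:product}.

\end{document}
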